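# Fidelity susceptibility of the ground state and of individual excited states in Gaussian random ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known random-matrix distributions of the fidelity susceptibility describe whichever eigenstate lies at a prescribed energy. Here we find the distribution for a prescribed eigenstate, including the ground state. For the orthogonal, unitary and symplectic Gaussian ensembles of any size $N$, we obtain the exact joint density of the energy, curvature and fidelity susceptibility $\chi$ of every level. It is given by an explicit differential operator acting on eigenvalue distribution functions of a rank-one spiked matrix. We prove that $\chi/N^{1/3}$ has a limit law for each fixed low-lying level and determine its density. For the unitary ground state we evaluate the operator in terms of the Hastings–McLeod solution of Painlevé II.

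---

The response of a complex quantum system to an external parameter is a classical subject of random matrix theory. For the energies, its standard measure is the level curvature. The curvature distribution was conjectured in [1], derived in [2,3], and followed up to the spectral edge in [4]. For the eigenstates, the corresponding measure is the fidelity susceptibility $\chi$, defined by $|\langle\psi(0)|\psi(\lambda)\rangle|=1-\chi\lambda^2/2+O(\lambda^3)$. It is mostly applied to ground states, where its enhancement signals a quantum phase transition [5].

Sierant, Maksymov, Kuś and Zakrzewski [6] found the distribution of $\chi$ at the center of the spectrum for the Gaussian orthogonal and unitary ensembles (GOE, GUE) of any size $N$. The large-$N$ GOE law had appeared in another context in [7]. Extensions to several parameters followed [8,9]. More recently, the scale $\chi\sim N^{1/3}$ was identified at the edge of the GUE spectrum [10]. Telles de Miranda and Micklitz [11] then obtained the large-$N$ GOE and GUE distributions at any bulk energy and at the edge.

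The distributions of [6–8,10,11] fix the energy and sum over the level index, so none of them is the law for the ground state. That law requires the condition that no other level lies lower, followed by an average over the fluctuating ground-state energy. Under this condition the first GUE gap is understood [12,13], but $\chi$ involves all the gaps at once. A similar sum, evaluated between levels, represents eigenvector overlaps of spiked matrices [14].

In this letter we resolve the distribution of [6] in the level index, the energy and the curvature. We do so for every $N$ and include the symplectic ensemble (GSE). We then find the limit law for the ground state and for each low excited state. Proofs are in the Supplementary material.

Let $H=H_0+\lambda H_1$, where $H_0,H_1$ are independent $N\times N$ matrices, $N\ge2$, with densities proportional to $\exp(-\beta\,\mathrm{Tr}H_a^2/4)$ and $\beta=1,2,4$. A common rescaling of $H_0$ and $H_1$ does not affect $\chi$. We write $\nu=\beta/2$. For GSE the entries are quaternions, Kramers doublets are counted once in traces and determinants, and the fidelity is the norm of the projection onto the perturbed doublet.

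With $E_0<\dots<E_{N-1}$ the levels of $H_0$, perturbation theory gives

$$
\chi_n=\sum_{m\ne n}\frac{|H_{1,nm}|^2}{(E_m-E_n)^2},\qquad
K_n:=-\frac12\frac{d^2E_n}{d\lambda^2}=\sum_{m\ne n}\frac{|H_{1,nm}|^2}{E_m-E_n}. \tag{1}
$$

It is convenient to trade $\chi$ for

$$
x=K\,\frac{1+\chi}{\chi},\qquad\text{so that}\qquad \chi=\frac{K}{x-K}. \tag{2}
$$

We seek the joint density $P_n(E,K,x)$ for the $n$-th level. It is supported on $0<K/x<1$ and obeys $P_n(E,K,x)=P_{N-1-n}(-E,-K,-x)$. It therefore suffices to treat $0<K<x$.

The answer involves the bordered matrix

$$
\mathcal H=\begin{pmatrix}E+x&\mathbf h^\dagger\\ \mathbf h&H_0\end{pmatrix}, \tag{3}
$$

a Gaussian matrix of size $N+1$ whose corner entry is held at $E+x$. Let $F_j(E,x)$ be the probability that $\mathcal H$ has at most $j$ eigenvalues below $E$. Put

$$
U(x)=\nu\Big(\frac{x^2}{2}+Ex\Big)+\big(\nu(N-1)-1\big)\ln x,\qquad \Delta=U'(x)-\partial_x . \tag{4}
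$$

For $k=0,\dots,\beta$ set $\gamma_k=3\nu+1-2k$ and

$$
B_k=(x\partial_x+k+1+\gamma_k)\Delta^2-\nu\gamma_k(2x+E)\Delta+\nu\gamma_k(\gamma_k-1). \tag{5}
$$

Our first result, exact for all $N\ge 2$ and $0\le n\le N-1$, is

$$
P_n(E,K,x)=C_\beta\,(x-K)^{3\nu}e^{U(K)-U(x)}\;B_0B_1\cdots B_\beta\;x^{-\nu}\partial_x\sum_{j=0}^n(-1)^{\beta(n-j)}F_j(E,x), \tag{6}
$$

with $C_\beta=\nu^{-\nu-1}/[\beta!\,\Gamma(3\nu+1)]$. The joint density of $E_n$ and $\chi_n$ is then

$$
P_n(E,\chi)=\int_{-\infty}^{\infty}|a|\,P_n\big(E,\chi a,(1+\chi)a\big)\,da. \tag{7}
$$

Summing (7) over $n$ at $E=0$ and normalizing gives the distributions of [6]. Integrating it over $E$ gives the law of $\chi_n$. For GUE, the functions $\partial_xF_j$ are generated by a determinant of elementary and error functions, Eq. (S.14).

The derivation starts from the rotation argument of [3,6], also used in [11]. In those works it leads to averages of even powers of determinants. Once the level index is fixed, the averages carry a constraint and that route stops. The new observation is that the density factorizes in the variables $(K,x)$. The constrained average can therefore be recovered from the curvature distribution by a fractional derivative. Using this inversion twice removes the determinants and leaves the probabilities $F_j$. Such fractional derivatives are known to act as Bäcklund transformations of the quantum Painlevé equations [15].

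To pass to large $N$ at fixed $n$, set

$$
E=-2\sqrt N-sN^{-1/6},\qquad x=\sqrt N+wN^{1/6},\qquad K=x-tN^{1/6}. \tag{8}
$$

Then (3) is a critically spiked matrix. The work of Bloemendal and Virág [16] shows that $F_j$ tends to a spiked Tracy–Widom distribution function $\Phi_j(s,w)$, which solves

$$
\partial_s\Phi_j+\frac2\beta\,\partial_w^2\Phi_j+(s-w^2)\,\partial_w\Phi_j=0. \tag{9}
$$

The function $\Phi_0$ is the unique bounded solution that tends to $1$ as $s,w\to\infty$ together, and to $0$ as $w\to-\infty$ with $s$ bounded above. With $\mathcal D=\nu(w^2-s)-\partial_w$, define

$$
\mathcal B_k=\partial_w\mathcal D^2-\beta\gamma_k w\,\mathcal D+\nu\gamma_k(\gamma_k-1),\qquad
\Psi_n=\mathcal B_0\cdots\mathcal B_\beta\,\partial_w\sum_{j=0}^n(-1)^{\beta(n-j)}\Phi_j . \tag{10}
$$

Our second result is that $(s,w,t)$ converges in law to the probability density

$$
C_\beta\,t^{3\nu}\exp\Big\{\nu\Big[st-\frac{t^3}{12}-t\Big(w-\frac t2\Big)^2\Big]\Big\}\,\Psi_n(s,w),\qquad t>0, \tag{11}
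$$

and that $t-N^{1/3}/\chi_n\to0$ in probability. Hence $y=\chi_n/N^{1/3}$ has the limiting density

$$
\mathcal P_n(y)=\frac{C_\beta\,e^{-\beta/(24y^3)}}{y^{2+3\beta/2}}\iint ds\,dw\;\exp\Big\{\frac{\beta}{2y}\Big[s-\Big(w-\frac1{2y}\Big)^2\Big]\Big\}\,\Psi_n(s,w). \tag{12}
$$

The factor $e^{-\beta/(24y^3)}$ is the one found at fixed energy in [11]. The level index and the fluctuations of the energy enter through the integral.

For the GOE ground state, $C_1=8\sqrt2/(3\sqrt\pi)$ and

$$
\Psi_0=\Big(\partial_w\mathcal D^2-\frac52w\mathcal D+\frac{15}8\Big)\Big(\partial_w\mathcal D^2-\frac12w\mathcal D-\frac18\Big)\partial_w\Phi_0 . \tag{13}
$$

Besides its characterization by (9), this $\Phi_0$ has a Painlevé integral representation due to Mo [17].

For the GUE ground state all derivatives can be carried out compactly. Let $q(s)$ be the solution of $q''=sq+2q^3$ with $q\sim\mathrm{Ai}(s)$ as $s\to\infty$, and let $F_{\rm TW}(s)=\exp[-\int_s^\infty(z-s)q(z)^2dz]$ be the Tracy–Widom distribution function [18]. Define $f,g$ by

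$$
\partial_w\begin{pmatrix}f\\ g\end{pmatrix}=\begin{pmatrix}q^2&-wq-q'\\ -wq+q'&w^2-s-q^2\end{pmatrix}\begin{pmatrix}f\\ g\end{pmatrix},\qquad f(s,0)=g(s,0)=e^{-\int_s^\infty q}. \tag{14}
$$

It is known that $\Phi_0=F_{\rm TW}f$ [19,16]. Starting from $u_0=q^2$, $r_0=-q'/q$, $f_0=f$ and $f_{-1}=g/q$, iterate

$$
u_{k+1}=r_k^2-s-u_k,\qquad r_{k+1}=\frac{k+1}{u_{k+1}}-r_k,\qquad f_{k+1}=(w+r_k)f_k+u_kf_{k-1}. \tag{15}
$$

The first two relations are the known Bäcklund chain of Painlevé II [20]. We find that (11) and (12) hold with $C_2=1/12$ and

$$
\Psi_0(s,w)=F_{\rm TW}(s)\,u_0^2\,u_1^3\,u_2^2\,u_3\,f_4(s,w). \tag{16}
$$

For GSE, $\Phi_0$ is also a known linear combination of $f$ and $g$ at rescaled arguments [16, Theorem 1.9]. Thus (14) evaluates every derivative in (10) in that case too.

For GUE and GSE the mean of $\chi_n$ is finite, and it is determined by the law of $E_n$ alone:

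$$
\langle\chi_n\rangle=\frac{\beta\big(N-1-\langle E_n^2\rangle/4\big)+1/2}{3(\beta-1)},\qquad
\lim_{N\to\infty}\frac{\langle\chi_0\rangle}{N^{1/3}}=-\frac{\beta\,\langle s\rangle}{3(\beta-1)} . \tag{17}
$$

Here $\langle s\rangle$ is the Tracy–Widom mean in the scaling (8). The tabulated GUE value $\langle s\rangle\approx-1.7711$ gives $\langle\chi_0\rangle\approx1.181\,N^{1/3}$.

The tails provide a check. This computation is formal, since we have not justified its interchange of limits, and nothing else depends on it. Let $\rho(s)$ be the Tracy–Widom density. Expanding $\Phi_0$ in $1/w$ by means of (9) gives $\Psi_0\simeq(\rho''-s\rho)w^2/16$ for GOE and $\Psi_0\simeq(\rho'''-4s\rho'+2\rho)w^4$ for GUE. Equation (12) then yields $\mathcal P_0(y)\simeq-\langle s\rangle/(6y^2)$ and $\mathcal P_0(y)\simeq 3\sqrt\pi/(16y^{5/2})$, respectively. The GUE amplitude equals the one produced by the nearest level in (1) with the small-gap density $r^2/2$ of [13].

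In summary, we have determined the joint law of energy, curvature and fidelity susceptibility of each eigenstate in the three Gaussian ensembles, at every size and in the edge limit. Equation (12) with $n=0$ is the random-matrix prediction for data that record one ground state per sample. It needs no energy window, and it can serve as a reference for systems that remain chaotic down to the bottom of the spectrum.

---

## Supplementary material

### A. Factorization of the joint density

Fix $E$. Let $\bar H$ be a Gaussian matrix of size $M\ge1$, and let $\xi_1,\dots,\xi_M$ be the eigenvalues of $\bar H-E$. Let $\mathbb 1_n$ be the indicator that exactly $n$ of them are negative. Let $v_1,\dots,v_M$ be independent of each other and of $\bar H$, with density $\nu^\nu v^{\nu-1}e^{-\nu v}/\Gamma(\nu)$. This is the law of the squared modulus of an off-diagonal entry. Put

$$
K=\sum_m v_m/\xi_m,\qquad \chi=\sum_m v_m/\xi_m^2 .
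$$

For an integer $\alpha\ge0$, weight the ensemble by $|\det(\bar H-E)|^\alpha\,\mathbb 1_n$, without normalizing. Denote the weighted density of $K$ by $p^\alpha_{M,n}(K)$, with $p^\alpha_{M,-1}=0$. Define also the conditional average

$$
D^\alpha_{M,n}(x)=\big\langle|\det(\bar H-E)|^\alpha\,\mathbb 1_n\;\big|\;\bar H_{11}=E+x\big\rangle . \tag{S.1}
$$

We derive two relations between these functions.

The first comes from the Schur complement. Border $\bar H-E$ by a corner $x$ and a Gaussian column $\mathbf h$. This multiplies the determinant by $x-K$, where $K=\mathbf h^\dagger(\bar H-E)^{-1}\mathbf h$. It adds one negative eigenvalue exactly when $x<K$. Hence

$$
D^\alpha_{M+1,n}(x)=\int_{-\infty}^x(x-K)^\alpha p^\alpha_{M,n}(K)\,dK+\int_x^\infty(K-x)^\alpha p^\alpha_{M,n-1}(K)\,dK .
$$

Differentiation gives $\partial^{\alpha+1}D^\alpha_{M+1,n}=\alpha!\,[\,p^\alpha_{M,n}-(-1)^\alpha p^\alpha_{M,n-1}]$. Solving recursively in $n$,

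$$
p^\alpha_{M,n}=\frac1{\alpha!}\sum_{j=0}^n(-1)^{\alpha(n-j)}\,\partial^{\alpha+1}D^\alpha_{M+1,j}. \tag{S.2}
$$

In particular $p^0_{N,n}=\partial_xF_n$.

For the second relation, substitute $v_m=\chi\,\omega_m\xi_m^2$, where $\sum_m\omega_m=1$. At fixed $\xi$, the law of $v$ becomes

$$
\frac{\nu^{\nu M}}{\Gamma(\nu M)}\,\chi^{\nu M-1}\,|\det(\bar H-E)|^\beta\,e^{-\nu\chi\sum_m\omega_m\xi_m^2}\;d\chi\;\mathrm{Dir}(d\omega), \tag{S.3}
$$

where $\mathrm{Dir}$ is the Dirichlet law with all parameters equal to $\nu$. The squared first components of the eigenvectors of $\bar H$ have this law and are independent of the eigenvalues. We may therefore identify $\omega$ with them. Writing

$$
\bar H-E=\begin{pmatrix}a&\mathbf b^\dagger\\ \mathbf b&V-E\end{pmatrix},
$$

we get $\sum_m\omega_m\xi_m=a$ and $\sum_m\omega_m\xi_m^2=a^2+|\mathbf b|^2$. Thus $K=\chi a$, and the variable (2) is $x=(1+\chi)a$.

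The entry $a$ has density $\sqrt{\nu/2\pi}\,e^{-\nu(a+E)^2/2}$, and $\mathbf b$ has density proportional to $e^{-\nu|\mathbf b|^2}$. The extra factor $e^{-\nu\chi|\mathbf b|^2}$ in (S.3) is absorbed by setting $\mathbf b=\mathbf b'/\sqrt{1+\chi}$, with Jacobian $(1+\chi)^{-\nu(M-1)}$. The Schur complement of $V-E$ becomes

$$
\frac{x-\mathbf b'^\dagger(V-E)^{-1}\mathbf b'}{1+\chi}.
$$

The positive denominator does not affect $\mathbb 1_n$. Averaging over $\mathbf b'$ and $V$ gives the weighted density of $(a,\chi)$:

$$
A_M\,\frac{\chi^{\nu M-1}\,e^{-\nu(a+E)^2/2-\nu\chi a^2}}{(1+\chi)^{\nu(M-1)+\alpha+\beta}}\;D^{\alpha+\beta}_{M,n}\big((1+\chi)a\big),\qquad A_M=\frac{\nu^{\nu M+1/2}}{\sqrt{2\pi}\,\Gamma(\nu M)} . \tag{S.4}
$$

Now use $a=x-K$, $\chi=K/a$ and $dK\,dx=|a|\,da\,d\chi$. With $U_M(x)=\nu(x^2/2+Ex)+(\nu M-1)\ln x$, the weighted density of $(K,x)$ on $0<K<x$ is

$$
A_M\,e^{-\nu E^2/2}\,(x-K)^{\alpha+\nu}\,e^{U_M(K)-U_M(x)}\,x^{-\alpha-\nu-1}D^{\alpha+\beta}_{M,n}(x). \tag{S.5}
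$$

This is the factorization used in the main text.

To compare with [6], take $\alpha=\beta=1$, $M=N-1$, $E=0$, and sum (S.4) over $n$. Then $\sum_nD^2_{M,n}(x)\propto x^2+\mathcal I$, where $\mathcal I$ is the constant $\mathcal I^{O,2}_{N-2}$ of [6]. The integral over $a$ is proportional to

$$
\chi^{\frac{N-3}{2}}(1+\chi)^{-\frac{N-2}{2}}(1+2\chi)^{-\frac12}\Big[\frac1{1+2\chi}+\frac{\mathcal I}{2(1+\chi)^2}\Big],
$$

which is their GOE distribution.

### B. Derivation of formula (6)

Let $\mathcal S$ be the space of smooth functions on $(0,\infty)$ that, with all their derivatives, decay faster than any power at $+\infty$. For $\gamma>0$ the Weyl integrals

$$
I^\gamma\varphi(K)=\frac1{\Gamma(\gamma)}\int_K^\infty(x-K)^{\gamma-1}\varphi(x)\,dx
$$

preserve $\mathcal S$ and satisfy $I^\gamma I^{\gamma'}=I^{\gamma+\gamma'}$ and $I^1=(-\partial)^{-1}$. They extend to a group $I^\gamma=(-\partial)^{-\gamma}$, $\gamma\in\mathbb R$, obeying $I^\gamma x=xI^\gamma+\gamma I^{\gamma+1}$ [21].

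On $e^{U_M}\mathcal S$ define $\Delta_M^\gamma=e^{U_M}(-\partial)^\gamma e^{-U_M}$. The commutation rule gives, for any polynomial $Q$,

$$
\Delta_M^\gamma\,Q=\sum_{l\ge0}(-1)^l\binom\gamma l\,Q^{(l)}\,\Delta_M^{\gamma-l}. \tag{S.6}
$$

The functions $D^\alpha_{M,n}$ belong to this space. For $M=1$ they equal $x^\alpha$ or $0$. For $M\ge2$, put $|\mathbf b|^2=xr$ in (S.1). This gives

$$
D^\alpha_{M,n}(x)=x^{\alpha+\nu(M-1)}\int_0^\infty r^{\nu(M-1)-1}e^{-\nu xr}\,G(r)\,dr,
$$

where $G$ does not depend on $x$ and $0\le G(r)\le\mathrm{const}\,(1+r^\alpha)$. So $D^\alpha_{M,n}$ is smooth for $x>0$, and its derivatives grow at most polynomially at infinity. The Gaussian factor in $e^{-U_M}$ supplies the decay.

Integrating (S.5) over $x$ expresses $e^{-U_M}p^\alpha_{M,n}$ as a Weyl integral of order $\alpha+\nu+1$ of a function in $\mathcal S$. Inverting it,

$$
x^{-\alpha-\nu-1}D^{\alpha+\beta}_{M,n}=\frac{e^{\nu E^2/2}}{A_M\,\Gamma(\alpha+\nu+1)}\;\Delta_M^{\alpha+\nu+1}\,p^\alpha_{M,n}. \tag{S.7}
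$$

Return to $H_0$. By invariance of $H_1$, the numbers $|H_{1,nm}|^2$, $m\ne n$, are distributed as the $v_m$ and are independent of the levels. Separate $E_n=E$ in the joint eigenvalue density. The other levels then form the weighted ensemble with $M=N-1$ and $\alpha=\beta$, multiplied by $\mathcal Ne^{-\nu E^2/2}$, where $\mathcal N=NZ_{N-1}/Z_N$. Mehta's integral [22],

$$
Z_N=\nu^{-N/2-\nu N(N-1)/2}(2\pi)^{N/2}\prod_{j=1}^N\frac{\Gamma(1+\nu j)}{\Gamma(1+\nu)},
$$

gives $\mathcal N=\nu^{-\nu}\Gamma(\nu)A_N$. Since $U=U_{N-1}$ and $\Delta=\Delta_{N-1}$, Eqs. (S.5) and (S.7) yield

$$
P_n=\frac{\mathcal Ne^{-\nu E^2/2}}{\Gamma(3\nu+1)}\,(x-K)^{3\nu}e^{U(K)-U(x)}\,\Delta^{3\nu+1}p^\beta_{N-1,n}(x). \tag{S.8}
$$

Equation (S.2) expresses $p^\beta_{N-1,n}$ through the $D^\beta_{N,j}$. For these we use (S.7) again, now with $\alpha=0$ and $M=N$. Because $U_N=U+\nu\ln x$, we have $\Delta_N^\gamma=x^\nu\Delta^\gamma x^{-\nu}$, and so

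$$
D^\beta_{N,j}=\frac{e^{\nu E^2/2}}{A_N\Gamma(\nu+1)}\;x^{\beta+1}\Delta^{\nu+1}x^{-\nu}\partial_xF_j . \tag{S.9}
$$

The constants combine to $\mathcal N/[A_N\Gamma(\nu+1)\,\beta!\,\Gamma(3\nu+1)]=C_\beta$. This proves (6) with $B_0\cdots B_\beta$ replaced by $\Delta^{3\nu+1}\partial^{\beta+1}x^{\beta+1}\Delta^{\nu+1}$.

It remains to identify the two operators. We have $\partial^{\beta+1}x^{\beta+1}=\prod_{k=0}^\beta(x\partial+k+1)$. Since $\gamma_0=3\nu+1$, $\gamma_{k+1}=\gamma_k-2$ and $2-\gamma_\beta=\nu+1$, the following product, ordered with $k$ increasing to the right, telescopes:

$$
\Delta^{3\nu+1}\partial^{\beta+1}x^{\beta+1}\Delta^{\nu+1}=\prod_{k=0}^\beta\Delta^{\gamma_k}(x\partial+k+1)\Delta^{2-\gamma_k}. \tag{S.10}
$$

Write $x\partial=Q-x\Delta$, where $Q=xU'$ is a quadratic polynomial with $Q'=\nu(2x+E)$ and $Q''=2\nu$. By (S.6), the $k$-th factor equals

$$
(Q-x\Delta+k+1+\gamma_k)\Delta^2-\gamma_kQ'\Delta+\binom{\gamma_k}{2}Q''=B_k .
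$$

No fractional order survives, even for $\beta=1$. This completes the proof of (6).

### C. Derivation of formulas (11) and (12)

We use the following results of [16, Theorems 1.5, 1.7 and Section 4], stated for the lower edge. Shift the corner entry of a Gaussian matrix of size $L$ by $-\mu_L\sqrt L$, where $L^{1/3}(1-\mu_L)\to w\in(-\infty,\infty]$. Its rescaled eigenvalues $L^{1/6}(\lambda_j+2\sqrt L)$ converge jointly in law to almost surely distinct limits $\Lambda_0<\Lambda_1<\dots$. For finite $w$, the functions $\Phi_j(s,w)=\mathrm{Prob}(-\Lambda_j\le s)$ solve (9), and $\Phi_0$ has the boundary values given below (9). The $\Phi_j$ are smooth by parabolic regularity.

*Convergence of $F_j$.* In the scaling (8), the corner of $\mathcal H$ is $-\sqrt N+wN^{1/6}+o(1)$. For any $\eta>0$, with probability tending to one, it lies between the random corners belonging to the parameters $w-\eta$ and $w+\eta$. Eigenvalues are monotone in the corner entry and $\Phi_j$ is continuous. Hence $F_j\to\Phi_j$ pointwise.

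*Convergence against test functions.* Let $\epsilon=N^{-1/3}$. Direct substitution gives

$$
(1+\epsilon w)\,\partial_wU=\nu(w^2-s)-\epsilon(\nu sw+\nu+1).
$$

With $\mathcal D_N=\partial_wU-\partial_w=N^{1/6}\Delta$, it also gives

$$
B_k=\big[(1+\epsilon w)\partial_w+\epsilon(k+1+\gamma_k)\big]\mathcal D_N^2-\nu\gamma_k(2w-\epsilon s)\mathcal D_N+\nu\gamma_k(\gamma_k-1). \tag{S.11}
$$

So the coefficients of $B_k$ tend to those of $\mathcal B_k$, and

$$
U(K)-U(x)\to\nu\big[st-t^3/12-t(w-t/2)^2\big].
$$

Both limits are locally uniform, together with all derivatives.

The powers of $N$ in (6) cancel. The volume element gives $N^{1/6}$, the factor $(x-K)^{3\nu}$ gives $N^{\nu/2}$, and $x^{-\nu}\partial_x$ gives $N^{-\nu/2-1/6}$.

Now integrate (6) against a smooth function of $(s,w,t)$ with compact support in $\mathbb R^2\times(0,\infty)$. For large $N$ this support lies in $0<K<x$. Move all derivatives off the $F_j$ by integration by parts. Since $0\le F_j\le1$, dominated convergence shows that the integral tends to the corresponding integral of (11).

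*Tightness.* It remains to show that no probability escapes. Put $e_m=N^{1/6}(E_m+2\sqrt N)$ and $v_m=|H_{1,nm}|^2$ for $m\ne n$. Let $v_n$ be one more independent variable with the same law. Define

$$
Y(\sigma)=\sum_{m=0}^{N-1}\frac{v_m}{e_m+\sigma}-N^{1/3}.
$$

By the Schur complement, $F_0$ at the scaled point $(\sigma,w)$ equals $\mathrm{Prob}\big(e_0>-\sigma,\ Y(\sigma)<w\big)$.

Given $\eta>0$, the boundary values of $\Phi_0$ let us choose $\sigma,T>0$ with $\Phi_0(\sigma,T)>1-\eta$ and $\Phi_0(\sigma+1,-T)<\eta$. For large $N$, with probability at least $1-2\eta$, we then have $e_0>-\sigma$ and $-T\le Y(\sigma+1)\le Y(\sigma)<T$. On this event,

$$
\sum_m\frac{v_m}{(e_m+\sigma)(e_m+\sigma+1)}=Y(\sigma)-Y(\sigma+1)\le2T. \tag{S.12}
$$

Let $R=1+(|e_n|+\sigma+1)/\min_{m\ne n}|e_m-e_n|$. This variable is tight by the case $w=\infty$ of the quoted theorem, and $e_m+\sigma+1\le R\,|e_m-e_n|$ for $m\ne n$. In scaled variables,

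$$
y=\sum_{m\ne n}\frac{v_m}{(e_m-e_n)^2},\qquad \kappa:=\frac{K_n-\sqrt N}{N^{1/6}}=\sum_{m\ne n}\frac{v_m}{e_m-e_n}-N^{1/3}.
$$

Term-by-term comparison with (S.12) gives

$$
\frac{v_{n+1}}{(e_{n+1}-e_n)^2}\le y\le2TR^2,\qquad |\kappa-Y(\sigma+1)|\le v_n+2TR\,(e_n+\sigma+1). \tag{S.13}
$$

As $\eta$ is arbitrary, $y$, $1/y$ and $\kappa$ are tight. So is $s=-e_n$.

Finally, $t=(1+\epsilon\kappa)/y$ and $w=\kappa+t$. Hence $t-1/y\to0$ in probability and $(s,w,t)$ is tight in $\mathbb R^2\times(0,\infty)$. Therefore (11) is a probability density and is the limit law. Setting $t=1/y$ gives (12).

### D. Calculation for GUE

At finite $N$ the $v_m$ are exponential. By partial fractions, the density of $\sum_mv_m/\xi_m$ at $x>0$ is

$$
\sum_{m:\,\xi_m>0}\xi_me^{-x\xi_m}\prod_{l\ne m}\frac{\xi_l}{\xi_l-\xi_m}=(-1)^{N-1}\Big(\prod_m\xi_m\Big)\frac{\det[\phi_i(\xi_m)]}{\prod_{l<m}(\xi_m-\xi_l)} .
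$$

Here $\phi_i(\xi)=\xi^i$ for $0\le i\le N-2$ and $\phi_{N-1}(\xi)=e^{-x\xi}\theta(\xi)$, with $\theta$ the step function. Averaging with Andréief's identity gives

$$
\sum_{n=0}^Nz^n\,\partial_xF_n=\frac{(-1)^{N-1}}{(2\pi)^{N/2}\prod_{j<N}j!}\,\det\Big[\int\xi^{j+1}\phi_i(\xi)\,z^{\theta(-\xi)}e^{-(\xi+E)^2/2}d\xi\Big]_{i,j=0}^{N-1}. \tag{S.14}
$$

We now prove (16). For $\beta=2$, the limit of (S.10) is $\mathcal B_0\mathcal B_1\mathcal B_2=\mathcal D^4\partial_w^3\mathcal D^2$. Hence $\Psi_0=F_{\rm TW}\,\mathcal D^4\partial_w^3\mathcal D^2\partial_wf$.

As $s\to-\infty$, one has $q^2\sim-s/2$ and $q'/q\to0$. By (15), $u_k\sim-s/2$ and $r_k\to0$ for every $k$. The $u_k$ are thus meromorphic and not identically zero. We work away from the discrete zeros and poles of the finitely many coefficients used below. Equation (16) extends to those points by continuity.

Extend the coefficients to negative indices by $u_{-k}=u_k$ and $r_{-1-k}=-r_k$, and put $c_k=k/u_k$. For all integers $k$,

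$$
u_k+u_{k+1}=r_k^2-s,\qquad r_k+r_{k-1}=c_k . \tag{S.15}
$$

Define $f_k$ for $k<-1$ by running its recurrence backwards. Applying the recurrence twice and using (S.15),

$$
(w^2-s)f_k=f_{k+2}-c_{k+1}f_{k+1}+kf_{k-1}+u_ku_{k-1}f_{k-2}.
$$

Since $\mathcal D+\partial_w=w^2-s$, the two identities

$$
\partial_wf_k=kf_{k-1}+u_ku_{k-1}f_{k-2},\qquad \mathcal Df_k=f_{k+2}-c_{k+1}f_{k+1} \tag{S.16}
$$

are equivalent for each $k$. The first row of (14) is the first identity at $k=0$. The second row is the second identity at $k=-1$.

To extend them to all $k$, let $h_k=kf_{k-1}+u_ku_{k-1}f_{k-2}$. Eliminating $wf_{k-1}$ and $wf_{k-2}$ with the recurrence gives

$$
\begin{aligned}
h_{k+1}-(w+r_k)h_k-u_kh_{k-1}=f_k&+\big[u_k(u_{k+1}-u_{k-1})-k(r_k-r_{k-1})\big]f_{k-1}\\
&+\big[ku_{k-1}-(k-1)u_k-u_ku_{k-1}(r_k-r_{k-2})\big]f_{k-2}.
\end{aligned}
$$

Both brackets vanish, because (S.15) implies $u_{k+1}-u_{k-1}=c_k(r_k-r_{k-1})$ and $r_k-r_{k-2}=c_k-c_{k-1}$. Differentiating (15) shows that $\partial_wf_k$ obeys the same inhomogeneous recurrence as $h_k$. The two sequences agree at $k=-1,0$, so (S.16) holds for all $k$.

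Repeated use of (S.16) gives $\partial_wf_0=u_0u_1f_{-2}$, then $\mathcal Df_{-2}=f_0+c_1f_{-1}$ and $\mathcal D^2f_{-2}=f_2$. Next,

$$
\begin{aligned}
\partial_wf_2&=2f_1+u_1u_2f_0,\\
\partial_w^2f_2&=2f_0+2u_0u_1f_{-1}+u_0u_1^2u_2f_{-2},\\
\partial_w^3f_2&=u_0u_1^2u_2^2u_3f_{-4}.
\end{aligned}
$$

Finally,

$$
\begin{aligned}
\mathcal Df_{-4}&=f_{-2}+c_3f_{-3},\\
\mathcal D^2f_{-4}&=f_0+(c_1+c_3)f_{-1}+c_2c_3f_{-2},\\
\mathcal D^3f_{-4}&=f_2+c_3f_1+c_2c_3f_0+c_1c_2c_3f_{-1},\\
\mathcal D^4f_{-4}&=f_4 .
\end{aligned}
$$

Thus $\mathcal D^4\partial_w^3\mathcal D^2\partial_wf=u_0^2u_1^3u_2^2u_3f_4$, which is (16).

### E. Calculation of the mean

Let $\beta=2$ or $4$, and let $W$ be the density of the ordered levels. Put $S_k=\sum_{m\ne n}(E_m-E_n)^{-k}$. Since $\langle v_m\rangle=1$, we have $\langle\chi_n\rangle=\langle S_2\rangle$. Each function $W/(E_m-E_n)$ is a polynomial times a Gaussian and vanishes when two levels meet. Integration by parts therefore produces no boundary terms.

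We have $\partial_{E_n}\ln W=-\beta(S_1+E_n/2)$. The vanishing of $\int\partial_{E_n}[(S_1+E_n/2)W]$ gives

$$
\beta\big\langle(S_1+E_n/2)^2\big\rangle=\langle S_2\rangle+\tfrac12 . \tag{S.17}
$$

Symmetrizing in $m$ and $l$, both different from $n$, shows that

$$
\sum_{m\ne l}\frac1{(E_m-E_n)(E_m-E_l)}=-\frac{S_1^2-S_2}{2}.
$$

The vanishing of $\sum_{m\ne n}\int\partial_{E_m}[W/(E_m-E_n)]$ then gives

$$
(3\nu-1)\langle S_2\rangle=\nu\big\langle(S_1+E_n/2)^2+N-1-E_n^2/4\big\rangle . \tag{S.18}
$$

Inserting (S.17) into (S.18) proves the first formula in (17).

For the ground state, $N-E_0^2/4=-sN^{1/3}-s^2N^{-1/3}/4$. The moments of the rescaled extreme eigenvalue $s$ converge to those of the Tracy–Widom law [23], which proves the second formula.
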